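\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\G{\mathbb G}
\def\F{\mathbb F}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\cR{\mathcal R}
\def\I{\mathrm{Id}}
\def\MCP{\mathrm{MCP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The optimal h-semiconcavity constant]{The optimal horizontal semiconcavity constant for the squared Carnot-Carath\'eodory distance on step 2 Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every step 2 Carnot group of rank $m$ the squared Carnot-Carath\'eodory distance from the origin is horizontally semiconcave with constant $2m^2$, and that this constant is optimal for every $m$. The main tool is the sharp inequality $|F(0)|\le n\|F\|_{L^2(0,1)}$ for exponential sums with $n$ real frequencies, which was conjectured by Erd\'elyi. We also obtain a sub-Laplacian comparison and the measure contraction property $\MCP(0,N)$ with $N=m^3/3+O(m^{8/3})$, where the leading term is optimal, and a sharp semiconcavity estimate for a Hamilton-Jacobi equation.
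\end{abstract}

\subjclass[2020]{53C17, 35R03, 49L25, 41A17}
\keywords{Carnot groups, horizontal semiconcavity, exponential sums, measure contraction property, Hopf-Lax formula}

\maketitle

\section{Introduction}

Semiconcavity is a one-sided bound on second derivatives. Its model example is the squared Euclidean distance, and the value of its constant enters the basic estimates for Hamilton-Jacobi equations \cite{CS04}. On a Carnot group the natural version of this property involves only horizontal directions. It is called h-semiconcavity, and it was developed in \cite{BD11} from the notion of h-convexity of \cite{DGN03,LMS03}.

Let $d$ be the Carnot-Carath\'eodory distance (CC distance) of a Carnot group $\G$, and let $d_0=d(\cdot,0)$. Away from the endpoints of abnormal minimizers, $d_0^2$ is locally semiconcave in the Euclidean sense \cite{CR08}. Montanari and Morbidelli \cite{MM16} obtained pointwise horizontal estimates at abnormal points of free step 2 groups, and showed that h-semiconcavity fails in the Engel group, which has step 3. Building on work of Badreddine and Rifford \cite{BR20}, Dragoni, Liu and Zhang \cite{DLZ24} proved that $d_0^2$ is h-semiconcave on every step 2 Carnot group. Their constant comes from compactness arguments. It is not explicit, and it may depend on the structure constants and on the metric.

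We show that the constant is controlled by the rank alone, and we find the best bound. Write $C(\G)$ for the least h-semiconcavity constant of $d_0^2$. The rank and the corank of $\G$ are the dimensions of its first and second layers.

\begin{theorem}\label{main}
Let $\G$ be a step 2 Carnot group of rank $m$. Then
\begin{equation}\label{maineq}
d_0^2(p\cdot h)+d_0^2(p\cdot h^{-1})-2d_0^2(p)\le 2m^2|h|^2
\end{equation}
for all $p\in\G$ and all horizontal $h$. Moreover:
\begin{enumerate}
\item $C(\G)=2m^2$ for the free step 2 group $\F_m$ of every rank $m\ge2$, and also for a group of corank two of every rank $m\ge3$;
\item $C(\G)\ge8$ for every $\G$, with equality if $\G$ has corank one.
\end{enumerate}
\end{theorem}

The proof is independent of \cite{BR20,DLZ24}. It does not use Lipschitz regularity of $d_0^2$ or any information on abnormal curves or the cut locus. As in \cite{CR08,BR20}, we perturb a minimizing geodesic. The new point is that, in a suitable rotating complex frame, the constraints on the perturbation split into $m$ scalar moment problems with $m$ frequencies each. These are solved at optimal cost by the following result.

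\begin{theorem}\label{nik}
Let $F(t)=\sum_{j=1}^n a_je^{i\lambda_jt}$ with $a_j\in\C$ and $\lambda_j\in\R$. Then
\[
\max_{[0,1]}|F|\le n\,\|F\|_{L^2(0,1)},
\]
and the factor $n$ cannot be lowered.
\end{theorem}

For the value at the endpoint, K\'os \cite{K08} obtained the factor $2n$. Denisov improved it to $\pi n/2$; see \cite[Section 1 and Theorem 2.3]{E16}. Erd\'elyi observed that the factor is at least $n$, and suggested that $n$ is the true value \cite[Section 1 and Theorem 2.6]{E16}. We prove this by applying the maximum principle to a first order differential inequality in the frequencies.

The trace of the horizontal Hessian of $d_0^2$ governs the measure contraction property. The least $N$ for which $\MCP(0,N)$ holds is called the curvature exponent. It is known for Heisenberg groups \cite{J09}, corank one groups \cite{R16} and generalized H-type groups \cite{BaR18}. For general step 2 groups it is finite \cite{BR20}, and lower bounds are given in \cite{R16,NZ24,Z25}. To our knowledge no explicit upper bound was available; see the discussion in \cite{BoR25}.

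\begin{theorem}\label{lap}
There is an absolute constant $c$ such that, on every step 2 Carnot group of rank $m$,
\[
\Delta_H\Big(\frac{d_0^2}{2}\Big)\le N_m:=\min\Big\{m^3-m^2+1,\ \frac{m^3}{3}+c\,m^{8/3}\Big\}
\]
in the viscosity sense, and $\MCP(0,N_m)$ holds. The leading term is optimal: the curvature exponent of $\F_m$ is $m^3/3+O(m^{8/3})$.
\end{theorem}

For $m=2$ the first bound is Juillet's sharp exponent $5$. For $m\ge3$ we do not determine the exact curvature exponent of $\F_m$. We expect it to equal the known lower bound $m(m+1)(2m+1)/6$.

Section \ref{sec:pre} fixes the notation, and Section \ref{sec:exp} proves Theorem \ref{nik}. The upper and lower bounds of Theorem \ref{main} are proved in Sections \ref{sec:up} and \ref{sec:low}. Section \ref{sec:lap} contains the proof of Theorem \ref{lap}, and Section \ref{sec:app} the application to Hamilton-Jacobi equations.

\section{Preliminaries}\label{sec:pre}

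Unless stated otherwise, integrals are over $[0,1]$ and $\|\cdot\|$ is the $L^2$ norm. We write $|\cdot|$ for the Euclidean norm of a vector and for the operator norm of a matrix. Hermitian products are linear in the first variable.

\subsection{Carnot groups of step 2}
In exponential coordinates, with an orthonormal basis of the first layer, a step 2 Carnot group is $\G=\R^m\times\R^{n_2}$ with the law
\[
(x,z)\cdot(x',z')=(x+x',\,z+z'+\B(x,x')).
\]
Here $\B$ is bilinear and skew-symmetric, and its values span $\R^{n_2}\neq\{0\}$; see \cite{BLU07}. The free group $\F_m$ corresponds to $\B(x,x')=x\wedge x'\in\Lambda^2\R^m$. We identify $h\in\R^m$ with the horizontal element $(h,0)$, so that $h^{-1}=-h$. For $\theta\in\R^{n_2}$ we define the skew-symmetric matrix $J_\theta$ by
\[
\langle J_\theta v,w\rangle=2\langle\theta,\B(v,w)\rangle .
\]
The symmetrized horizontal Hessian of $\varphi\in C^2$ is given by
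\[
\langle(\nabla_H^2\varphi(p))^*h,h\rangle=\frac{d^2}{ds^2}\Big|_{s=0}\varphi(p\cdot sh),
\]
and its trace is the sub-Laplacian $\Delta_H\varphi(p)$.

\subsection{The endpoint map}
Let $X$ be the space of $\gamma\in H^1([0,1],\R^m)$ with $\gamma(0)=0$. The horizontal lift of $\gamma\in X$ that starts at $0$ ends at
\[
\E(\gamma)=\Big(\gamma(1),\int\B(\gamma,\dot\gamma)\Big).
\]
The CC distance is left-invariant and continuous, and
\begin{equation}\label{energy}
d_0^2(p)=\min\{\|\dot\gamma\|^2:\ \gamma\in X,\ \E(\gamma)=p\}.
\end{equation}
For $\gamma,\eta\in X$, an integration by parts gives
\begin{equation}\label{expand}
\E(\gamma+\eta)=\E(\gamma)\cdot\Big(\eta(1),\ 2\int\B(\eta,\dot\gamma)+\int\B(\eta,\dot\eta)\Big).
\end{equation}

\subsection{H-semiconcavity}
A function $u:\G\to\R$ is \emph{h-semiconcave with constant $C$} if
\[
u(p\cdot h)+u(p\cdot h^{-1})-2u(p)\le C|h|^2\qquad\forall\,p\in\G,\ h\in\R^m .
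\]
This inequality is preserved by left translations. It also passes to a finite infimum of functions with the same constant, as one sees by choosing a member of the family that almost attains the infimum at $p$.

We say that $\varphi\in C^2$ \emph{touches $u$ from below at $p$} if $u-\varphi$ has a local minimum at $p$. An upper bound on the Hessian or the sub-Laplacian of $u$ holds \emph{in the viscosity sense} if it holds at $p$ for all such $\varphi$ and $p$. The next lemma is part of \cite[Proposition 5.1]{BD11}. We include a proof because the constant matters.

\begin{lemma}\label{visc}
If $u$ is continuous and $(\nabla_H^2u)^*\le C\,\I$ in the viscosity sense, then $u$ is h-semiconcave with constant $C$.
\end{lemma}

\begin{proof}
Suppose that the second difference at some $p$ and $h\ne0$ exceeds $C'|h|^2$, with $C'>C$. Choose $a\in\R$ so that $g(s)=u(p\cdot sh)-C'|h|^2s^2/2-as$ satisfies $g(1)=g(-1)$. Then $g(0)<g(\pm1)$. The map $(q,s)\mapsto p\cdot q\cdot sh$, with $q\in h^\perp\times\R^{n_2}$ and $s\in\R$, is a global chart. In this chart let
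\[
\varphi=C'|h|^2s^2/2+as-k|q|^2 .
\]
For large $k$, the minimum of $u-\varphi$ over $\{|q|\le1,\ |s|\le1\}$ is attained at an interior point. There $\langle(\nabla_H^2\varphi)^*h,h\rangle=\partial_s^2\varphi=C'|h|^2$, a contradiction.
\end{proof}

\section{A sharp inequality for exponential sums}\label{sec:exp}

For $\lambda\in\R^n$, let $V_\lambda\subset L^2(0,1)$ be the $n$-dimensional space of solutions of
\[
\prod_{j=1}^n(\partial_t-i\lambda_j)F=0 .
\]
Let $k_0,k_1\in V_\lambda$ be defined by $\langle F,k_0\rangle=F(0)$ and $\langle F,k_1\rangle=F(1)$ for $F\in V_\lambda$. Put
\[
K(\lambda)=\|k_0\|^2=\max_{F\in V_\lambda\setminus\{0\}}\frac{|F(0)|^2}{\|F\|^2}.
\]
Solutions with prescribed Cauchy data at $0$ depend smoothly on $\lambda$. Hence $K$ is smooth on all of $\R^n$, also where frequencies coincide.

The conjugate-linear involution $\cR F(t)=\overline{F(1-t)}$ preserves $V_\lambda$ and satisfies $\langle\cR F,\cR H\rangle=\overline{\langle F,H\rangle}$. Therefore $\cR k_0=k_1$ and $\|k_1\|^2=K$.

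The identities in the next proof were suggested by the deformation equations for the sine kernel in \cite{JMMS80}, but we need nothing from that theory.

\begin{lemma}\label{HJ}
On $\R^n$ we have
\begin{equation}\label{HJeq}
K\le\lambda\cdot\nabla K+\Big(\sum_{j=1}^n\sqrt{1+(\partial_jK)^2}\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that the $\lambda_j$ are distinct. Let $f_j=e^{i\lambda_jt}$, and write $k_0=\sum a_jf_j$ and $k_1=\sum b_jf_j$. Since $\cR f_j$ is a multiple of $f_j$, we have $\cR(a_jf_j)=b_jf_j$. In particular $|a_j|=|b_j|$. Set
\[
c_j=a_j\langle tf_j,k_0\rangle .
\]

\emph{The imaginary part of $c_j$.} We have $K=\max_{F\in V_\lambda}(2\re F(0)-\|F\|^2)$, with the maximum at $F=k_0$. So $\partial_jK$ can be computed with the coefficients $a_1,\dots,a_n$ held fixed, which gives
\begin{equation}\label{imc}
\partial_jK=-2\re\langle it\,a_jf_j,k_0\rangle=2\im c_j .
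\end{equation}
Multiplying by $\lambda_j$ and summing, we get
\begin{equation}\label{euler}
\lambda\cdot\nabla K=-2\re\langle tk_0',k_0\rangle=-\int t\,(|k_0|^2)'=K-|k_0(1)|^2 .
\end{equation}

\emph{The real part of $c_j$.} Let $(g_j)$ be the basis of $V_\lambda$ dual to $(f_j)$. Then $a_j=\langle k_0,g_j\rangle=\overline{g_j(0)}$, and likewise $b_j=\overline{g_j(1)}$. For every smooth $F$, integration by parts gives
\begin{equation}\label{parts}
\langle F'-i\lambda_jF,g_j\rangle=b_jF(1)-a_jF(0)-\langle F,g_j'-i\lambda_jg_j\rangle .
\end{equation}
The left side vanishes for $F\in V_\lambda$. As $g_j'-i\lambda_jg_j\in V_\lambda$, it follows that $g_j'-i\lambda_jg_j=\overline{b_j}k_1-\overline{a_j}k_0$. Now take $F=tf_j$ in \eqref{parts}, and use $f_j(1)=\langle f_j,k_1\rangle$. This yields
\begin{equation}\label{rec}
1=b_j\langle(1-t)f_j,k_1\rangle+a_j\langle tf_j,k_0\rangle=\overline{c_j}+c_j,
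\end{equation}
where the last equality holds because $\cR(t\,a_jf_j)=(1-t)b_jf_j$. By \eqref{imc} and \eqref{rec},
\[
2|c_j|=\sqrt{1+(\partial_jK)^2}.
\]

\emph{The value $k_0(1)$.} Applying $\cR$, we find
\[
\langle tk_1,k_0\rangle=\overline{\langle(1-t)k_0,k_1\rangle}=\langle(1-t)k_1,k_0\rangle .
\]
Hence $\overline{k_0(1)}=\langle k_1,k_0\rangle=2\langle tk_1,k_0\rangle=2\sum_jb_j\langle tf_j,k_0\rangle$. Since $|b_j|=|a_j|$, we obtain $|k_0(1)|\le2\sum_j|c_j|$. Inserting this in \eqref{euler} proves \eqref{HJeq}.
\end{proof}

\begin{proposition}\label{Kbound}
For all $\lambda\in\R^n$ we have $K(\lambda)\le n^2=K(0)$.
\end{proposition}

\begin{proof}
We first check that $K$ is bounded, by a crude form of the averaging argument of \cite{K08}. Let $T_\tau F=F(\cdot+\tau)$. The operator $\prod_j(1-e^{-i\lambda_j\tau}T_\tau)$ annihilates $V_\lambda$, so
\[
|F(0)|\le\sum_{l=1}^n\binom nl|F(l\tau)|\qquad\forall\,F\in V_\lambda .
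\]
Averaging over $\tau\in[0,1/n]$ gives $|F(0)|\le n2^n\|F\|$. Thus $K^*=\sup K$ is finite.

For $\varepsilon>0$, let $\lambda^\varepsilon$ maximize $K(\lambda)-\varepsilon|\lambda|^2$. The maximum value tends to $K^*$ as $\varepsilon\to0$. Hence $K(\lambda^\varepsilon)\to K^*$ and $\varepsilon|\lambda^\varepsilon|^2\to0$. Since $\nabla K(\lambda^\varepsilon)=2\varepsilon\lambda^\varepsilon$, both $\nabla K(\lambda^\varepsilon)$ and $\lambda^\varepsilon\cdot\nabla K(\lambda^\varepsilon)$ tend to $0$. Passing to the limit in \eqref{HJeq} gives $K^*\le n^2$.

Finally, $V_0$ consists of the polynomials of degree less than $n$. The orthonormal Legendre polynomials on $[0,1]$ give $K(0)=\sum_{l<n}(2l+1)=n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nik}]
Let $y\in[0,1]$. Rescaling Proposition \ref{Kbound} to the two sides of $y$ gives
\[
y|F(y)|^2\le n^2\int_0^y|F|^2,\qquad(1-y)|F(y)|^2\le n^2\int_y^1|F|^2 .
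\]
We add these inequalities, as in \cite{E16}. The factor is optimal because $K(\lambda)\to n^2$ as $\lambda\to0$.
\end{proof}

We will use the following dual form.

\begin{corollary}\label{dual}
For any $\mu_1,\dots,\mu_{n-1}\in\R$ there is a smooth $\zeta:[0,1]\to\C$ with
\[
\zeta(0)=0,\qquad\zeta(1)=1,\qquad\int\zeta(t)e^{i\mu_kt}\,dt=0\quad(1\le k<n),\qquad\|\dot\zeta\|\le n .
\]
\end{corollary}

\begin{proof}
Take $\lambda=(0,-\mu_1,\dots,-\mu_{n-1})$ and $\zeta(t)=\int_0^tk_1$. Then $\|\dot\zeta\|^2=K(\lambda)\le n^2$ and $\overline{\zeta(1)}=\langle1,k_1\rangle=1$. The function $F(t)=\int_t^1e^{-i\mu_ks}\,ds$ belongs to $V_\lambda$. Therefore $\int e^{-i\mu_ks}\overline{\zeta(s)}\,ds=\langle F,k_1\rangle=F(1)=0$.
\end{proof}

\section{H-semiconcavity of the squared CC distance}\label{sec:up}

Throughout this section $\varphi$ touches $d_0^2/2$ from below at $p$, and $\gamma$ is a minimizer for $p$ in \eqref{energy}. We set
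\[
S=(\nabla_H^2\varphi(p))^*,\qquad\theta=\nabla_z\varphi(p),\qquad A=J_\theta .
\]
Extend $\B$ to $\C^m$ by complex bilinearity. We call $\eta\in H^1([0,1],\C^m)$ \emph{admissible} if $\eta(0)=0$ and $\int\B(\eta,\dot\gamma)=0$. Define
\begin{equation}\label{Q}
Q(\eta)=\int\big(|\dot\eta|^2-\re\langle A\eta,\dot\eta\rangle\big)=\Big\|\dot\eta-\frac12A\eta\Big\|^2-\frac14\|A\eta\|^2 .
\end{equation}

\begin{lemma}\label{second}
We have $\dot\gamma(t)=e^{tA}\xi$ for some $\xi\in\R^m$. For every admissible $\eta$,
\[
\langle S\eta(1),\eta(1)\rangle\le Q(\eta).
\]
\end{lemma}

\begin{proof}
We may assume $\varphi(p)=d_0^2(p)/2$. For $\eta\in X$ and small $|s|$, \eqref{energy} gives
\begin{equation}\label{touch}
\varphi(\E(\gamma+s\eta))\le\tfrac12\|\dot\gamma+s\dot\eta\|^2,
\end{equation}
with equality at $s=0$. If $\eta(1)=0$, we differentiate at $s=0$ using \eqref{expand} and get $\int\langle A\eta,\dot\gamma\rangle=\int\langle\dot\gamma,\dot\eta\rangle$. Thus $\ddot\gamma=A\dot\gamma$.

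Now let $\eta$ be real and admissible, and put $h=\eta(1)$. By \eqref{expand}, the left side of \eqref{touch} equals
\[
\varphi(p\cdot sh)+\frac{s^2}{2}\int\langle A\eta,\dot\eta\rangle+o(s^2).
\]
Comparing the second order terms gives $\langle Sh,h\rangle\le Q(\eta)$. If $\eta$ is complex, its real and imaginary parts are admissible, and we add the two inequalities.
\end{proof}

Choose an orthonormal basis $e_1,\dots,e_m$ of $\C^m$ with $Ae_j=i\omega_je_j$, where $\omega_j\in\R$. Then $\dot\gamma=\sum_k\xi_ke^{i\omega_kt}e_k$. Since $\B(e_j,e_j)=0$, the field $e^{i\omega_jt/2}\zeta(t)e_j$ is admissible as soon as $\zeta(0)=0$ and
\begin{equation}\label{moments}
\int\zeta(t)\,e^{i(\omega_j/2+\omega_k)t}\,dt=0\qquad\text{for all }k\ne j .
\end{equation}
There are only $m-1$ conditions here, which is the reason for working in a complex basis.

\begin{proposition}\label{hess}
We have $S\le m^2\,\I$. If $\G$ has corank one, then $S\le4\,\I$.
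\end{proposition}

\begin{proof}
For each $j$, Corollary \ref{dual} with $n=m$ provides a solution $\zeta_j$ of \eqref{moments} with $\zeta_j(0)=0$, $\zeta_j(1)=1$ and $\|\dot\zeta_j\|\le m$. Given $h=\sum_jh_je_j$, let
\[
\eta(t)=\sum_{j=1}^mh_j\,e^{i\omega_j(t-1)/2}\zeta_j(t)\,e_j .
\]
This field is admissible and $\eta(1)=h$. By Lemma \ref{second} and \eqref{Q},
\[
\langle Sh,h\rangle\le\Big\|\dot\eta-\frac12A\eta\Big\|^2=\sum_j|h_j|^2\|\dot\zeta_j\|^2\le m^2|h|^2 .
\]

In corank one all the $J_\theta$ are multiples of a single matrix $J\neq0$, and we take the $e_j$ to be eigenvectors of $J$. Then $\B(e_j,e_k)=0$ unless $e_j$ and $e_k$ have opposite eigenvalues, in which case $\omega_k=-\omega_j$. So a single condition in \eqref{moments} suffices, and we can use Corollary \ref{dual} with $n=2$.
\end{proof}

Proposition \ref{hess} and Lemma \ref{visc} prove \eqref{maineq}. They also give $C(\G)\le8$ in corank one.

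\section{Optimality of the constant}\label{sec:low}

The lower bounds come from geodesics along which one of the moment conditions cannot be avoided.

\begin{lemma}\label{lower}
Let $A=J_\theta$ with $|A|<1$, and let $\gamma\in X$ satisfy $\dot\gamma=e^{tA}\xi$. Suppose that there are a matrix $J'=J_{\theta'}$, a unit vector $v\in\R^m$ and a real function $F$ such that
\[
J'\dot\gamma(t)=F'(t)\,v,\qquad F(1)=1 .
\]
Then $C(\G)\ge2(1-|A|)/\|F\|^2$.
\end{lemma}

\begin{proof}
Let $p=\E(\gamma)$, so that $d_0^2(p)\le|\xi|^2$. For $s\in\R$, let $\gamma+\eta_s$ be a minimizer for $p\cdot sv$. By \eqref{expand} we have $\eta_s(1)=sv$ and
\begin{equation}\label{constraint}
2\int\langle J\eta_s,\dot\gamma\rangle+\int\langle J\eta_s,\dot\eta_s\rangle=0\qquad\text{for }J=A\text{ and }J=J' .
\end{equation}
Integrating by parts and using \eqref{constraint} with $J=A$, we get
\[
2\int\langle\dot\gamma,\dot\eta_s\rangle=2s\langle\dot\gamma(1),v\rangle-\int\langle A\eta_s,\dot\eta_s\rangle .
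\]
Since $\|\eta_s\|\le\|\dot\eta_s\|$, it follows that
\begin{equation}\label{below}
d_0^2(p\cdot sv)\ge d_0^2(p)+2s\langle\dot\gamma(1),v\rangle+(1-|A|)\|\dot\eta_s\|^2 .
\end{equation}
Next, \eqref{constraint} with $J=J'$ gives $|\int F'\langle\eta_s,v\rangle|\le|J'|\,\|\dot\eta_s\|^2$. Therefore
\[
|s|=\Big|\int\big(F\langle\eta_s,v\rangle\big)'\Big|\le\|F\|\,\|\dot\eta_s\|+|J'|\,\|\dot\eta_s\|^2 ,
\]
and so $\liminf_{s\to0}\|\dot\eta_s\|/|s|\ge1/\|F\|$. To conclude, add \eqref{below} for $s$ and $-s$, divide by $s^2$, and let $s\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
In any $\G$ there are a matrix $J'=J_{\theta'}\ne0$, a unit vector $v$ and a vector $\xi$ with $J'\xi=3v/2$. Apply Lemma \ref{lower} with $A=0$ and $F=(3t-1)/2$. Since $\|F\|^2=1/4$, we get $C(\G)\ge8$. This proves (2), and also (1) for $m=2$.

Let $m\ge3$, and let $E_1,\dots,E_m$ be the standard basis of $\R^m$. Define
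\[
J=\sum_{l=1}^{m-2}\big(E_{l+1}E_l^T-E_lE_{l+1}^T\big),\qquad J'=E_mE_1^T-E_1E_m^T .
\]
Let $\G_m$ be the corank two group with $\B(x,x')=\frac12(\langle Jx,x'\rangle,\langle J'x,x'\rangle)$. By the equality $K(0)=m^2$ in Proposition \ref{Kbound}, there is a real polynomial $P$ of degree less than $m$ with $P(1)=1$ and $\|P\|=1/m$.

For small $\varepsilon>0$, take $A=\varepsilon J$ and $\dot\gamma=e^{tA}\xi$ with $\xi\in\R^{m-1}\times\{0\}$. Then $J'\dot\gamma=\dot\gamma_1E_m$, where $\gamma_1$ is the first coordinate of $\gamma$. The vectors $E_1,JE_1,\dots,J^{m-2}E_1$ form a basis of $\R^{m-1}\times\{0\}$. We can therefore choose $\xi=\xi_\varepsilon$ so that $\dot\gamma_1$ and $P'$ have the same derivatives of orders $0,\dots,m-2$ at $t=0$.

By the Cayley-Hamilton theorem, $\dot\gamma_1$ solves a monic linear equation of order $m-1$ whose other coefficients tend to $0$ with $\varepsilon$. Hence $\dot\gamma_1\to P'$ uniformly on $[0,1]$, and $F(t)=1-\int_t^1\dot\gamma_1$ converges uniformly to $P$. Lemma \ref{lower} with $v=E_m$ now gives $C(\G_m)\ge2m^2$.

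Finally, $\B$ induces a surjective homomorphism $\pi:\F_m\to\G_m$ that intertwines the endpoint maps. By \eqref{energy}, $d_0^2(\pi(p))=\inf_{q\in\ker\pi}d_0^2(q\cdot p)$. Thus $C(\F_m)\ge C(\G_m)$, and (1) follows.
\end{proof}

\section{Further consequences: the sub-Laplacian and measure contraction}\label{sec:lap}

We keep the notation of Section \ref{sec:up} and estimate $\tr S$.

The field $\eta=t\dot\gamma(t)$ is admissible. It satisfies $\dot\eta-A\eta=\dot\gamma$, so $Q(\eta)=|\dot\gamma(1)|^2$. If $p=0$ we use $\eta=th$ instead. In both cases $S$ has an eigenvalue that is at most $1$, and Proposition \ref{hess} gives
\begin{equation}\label{tr1}
\tr S\le1+(m-1)m^2 .
\end{equation}
To gain the factor $1/3$, we test along the principal axes of the curve $\gamma$ and impose the moment conditions only approximately.

\begin{proposition}\label{tr2}
We have $\tr S\le m^3/3+O(m^{8/3})$, with an absolute implied constant.
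\end{proposition}

\begin{proof}
By \eqref{tr1} we may assume $m\ge8$. All implied constants below are absolute. Set
\[
\varepsilon=m^{-1/3},\qquad L=m^{4/3},\qquad I=[\varepsilon,1],\qquad\ell=1-\varepsilon\ge\tfrac12 .
\]

\emph{Step 1: $|A|\le2\pi m$.} For each $j$, the span of $\sin\pi t,\dots,\sin m\pi t$ contains a solution $\zeta\ne0$ of the $m-1$ conditions \eqref{moments}. The field $\eta=e^{i\omega_jt/2}\zeta e_j$ vanishes at $t=1$. Lemma \ref{second} therefore gives
\[
0\le Q(\eta)\le\big(\pi^2m^2-\omega_j^2/4\big)\|\zeta\|^2 .
\]

\emph{Step 2: a resolvent estimate.} Let $\tilde\gamma$ be $\gamma$ minus its mean over $I$, and put
\[
M=\int_I\tilde\gamma\tilde\gamma^T,\qquad y=\tilde\gamma(1).
\]
Let $r$ be the rank of $M$. Let $v_1,\dots,v_m$ be a real orthonormal eigenbasis of $M$, with eigenvalues $\sigma_1\ge\dots\ge\sigma_r>0$ and $\sigma_k=0$ for $k>r$. We claim that for $s>0$,
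\begin{equation}\label{resolvent}
\frac1\ell+\langle(M+s)^{-1}y,y\rangle\le\frac{\rho(s)^2+4m}{\ell},\qquad\text{where }\rho(s)=\sum_{i=1}^r\frac{\sigma_i}{\sigma_i+s}.
\end{equation}

Write $M$ and $y$ in the basis $(e_j)$. For $\alpha\subset\{1,\dots,m\}$, let $M_\alpha$ and $y_\alpha$ be the corresponding principal submatrix and subvector. The coordinates $\tilde\gamma_j$ with $j\in\alpha$ lie in the space $V_\lambda$ with the $|\alpha|+1$ frequencies $0$ and $\omega_j$, $j\in\alpha$. Proposition \ref{Kbound}, rescaled to $I$, gives $y_\alpha y_\alpha^*\le\ell^{-1}(|\alpha|+1)^2M_\alpha$. Hence
\[
y_\alpha^*\adj(M_\alpha)\,y_\alpha\le\ell^{-1}(|\alpha|+1)^2\det M_\alpha .
\]
(If $M_\alpha$ is singular, replace it by $M_\alpha+\delta$ and let $\delta\to0$.) Expanding $\det(M+s+yy^*)-\det(M+s)$ in principal minors, we obtain
\[
\det(M+s)\,\langle(M+s)^{-1}y,y\rangle\le\frac1\ell\sum_\alpha(|\alpha|+1)^2s^{m-|\alpha|}\det M_\alpha .
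\]
Let $\nu$ be a sum of independent Bernoulli variables with parameters $\sigma_i/(\sigma_i+s)$. The sum of the principal minors of order $l$ is the $l$-th elementary symmetric function of the $\sigma_i$. So the right side equals $\ell^{-1}\det(M+s)\,\mathbb E(\nu+1)^2$. Since $\nu$ has mean $\rho(s)\le m$ and variance at most $m/4$, \eqref{resolvent} follows.

\emph{Step 3: an approximate solution of the moment problem.} Fix $k\le r$. Put $s=\sigma_k$, $\rho_k=\rho(\sigma_k)$ and $\beta=(M+s)^{-1}y$. Define $w=\ell^{-1}+\langle\beta,\tilde\gamma\rangle$ and $\phi_0(t)=\int_\varepsilon^tw$ on $I$, and extend both by $0$ to $\R$. Then $\phi_0(1)=1$ and
\[
b_0:=\int_I\phi_0\dot\gamma=y-M\beta=s\beta .
\]
By \eqref{resolvent},
\begin{equation}\label{ridge}
\|w\|^2+\frac{|b_0|^2}{s}=\frac1\ell+\langle(M+s)^{-1}y,y\rangle\le\rho_k^2+O(m^{5/3}).
\end{equation}
In particular $\|w\|$ and $|b_0|/\sqrt s$ are $O(m)$.

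\emph{Step 4: removing low frequencies.} To control the term of $Q$ that contains $A$, we make $\phi_0$ small in $L^2$. Let $\kappa(\tau)=Le^{-L\tau}\mathbf 1_{[0,\varepsilon]}(\tau)$ and
\[
TF(t)=F(t)-\int_0^\varepsilon\kappa(\tau)F(t+\tau)\,d\tau .
\]
The operator $T$ is a Fourier multiplier on $\R$. Since $L\varepsilon=m$, its symbol $a$ satisfies
\[
a(\omega)=\frac{-i\omega+Le^{-(L-i\omega)\varepsilon}}{L-i\omega},\qquad|a(\omega)|\le\frac{|\omega|}{|L-i\omega|}+e^{-m}\le1+e^{-m}.
\]
The function $\phi=T\phi_0$ is supported in $[0,1]$, with $\phi(0)=0$ and $\phi(1)=1$. The distributional derivative of $\phi_0$ is $w-\delta_1$. Hence $\dot\phi=Tw+\kappa(1-\cdot)$ on $(0,1)$, and $|\omega\widehat{\phi_0}|\le|\widehat w|+1$. Plancherel's theorem and $\|\phi_0\|\le\|w\|$ give
\begin{equation}\label{filter}
\begin{aligned}
\|\dot\phi\|&\le(1+e^{-m})\|w\|+\sqrt{L/2},\\
\|\phi\|&\le(L^{-1}+e^{-m})\|w\|+(2L)^{-1/2}=O(m^{-1/3}).
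\end{aligned}
\end{equation}
Moreover,
\[
b:=\int\phi\dot\gamma=\Big(\I-\int_0^\varepsilon\kappa(\tau)e^{-\tau A}\,d\tau\Big)b_0 .
\]
The matrix in brackets is normal with eigenvalues $a(-\omega_j)$, so $|b|\le(1+e^{-m})|b_0|$.

\emph{Step 5: correcting the error.} Let $\chi=0$ on $[0,\varepsilon]$ and $\chi(t)=-s^{-1}\int_\varepsilon^t\langle\tilde\gamma,v_k\rangle$ on $I$. Then
\[
\chi(1)=0,\qquad\|\dot\chi\|^2=\frac1s,\qquad\int\chi\dot\gamma=\frac{Mv_k}{s}=v_k .
\]
Let $b'=b-\langle b,v_k\rangle v_k$ and $\eta=\phi v_k+\chi b'$. We have $\eta(1)=v_k$. Also $\int\B(\eta,\dot\gamma)=\B(v_k,b)+\B(b',v_k)=0$, so $\eta$ is admissible. Since $b'\perp v_k$,
\[
Q(\eta)=\|\dot\phi\|^2+\frac{|b'|^2}{s}-2\langle Av_k,b'\rangle\int\phi\dot\chi .
\]
By \eqref{ridge} and \eqref{filter}, the first two terms add up to at most $\rho_k^2+O(m^{5/3})$. By Step 1, the last term is at most $4\pi m\,\|\phi\|\,|b|/\sqrt s=O(m^{5/3})$. Thus
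\begin{equation}\label{diag}
\langle Sv_k,v_k\rangle\le\rho_k^2+O(m^{5/3})\qquad(k\le r).
\end{equation}

\emph{Step 6: summation.} First let $k>r$. The components of $\xi$ in the distinct eigenspaces of $A$ are orthogonal, and they lie in the complex span of $\dot\gamma(I)$. This span is contained in the complexified range of $M$, so $\dot\gamma$ contains at most $r$ distinct frequencies. Corollary \ref{dual} gives $\zeta$ with $\zeta(0)=0$, $\zeta(1)=1$, $\int\zeta\dot\gamma=0$ and $\|\dot\zeta\|\le r+1$. Testing with $\eta=\zeta v_k$ yields $\langle Sv_k,v_k\rangle\le(r+1)^2\le k^2$.

For the remaining indices we use the classical count of transitive triples in a tournament. For $i,k\le r$ put $p_{ik}=\sigma_i/(\sigma_i+\sigma_k)$, so that $p_{ik}+p_{ki}=1$. Then
\[
p_{ik}p_{jk}+p_{ji}p_{ki}+p_{kj}p_{ij}=1-p_{ij}p_{jk}p_{ki}-p_{ji}p_{kj}p_{ik}\le1 .
\]
Summing over $i,j,k\le r$ gives $\sum_{k\le r}\rho_k^2=\sum_{i,j,k}p_{ik}p_{jk}\le r^3/3$. Together with \eqref{diag},
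\[
\tr S\le\frac{r^3}{3}+\sum_{k=r+1}^mk^2+O(m^{8/3})=\frac{m^3}{3}+O(m^{8/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lap}]
The viscosity inequality is given by \eqref{tr1} and Proposition \ref{tr2}. It holds classically wherever $d_0^2$ is smooth.

A step 2 Carnot group is analytic and has negligible cut locus \cite[Proposition 15]{R13}. By \cite[Section 2.2]{BR20}, it satisfies $\MCP(0,N)$ for the Haar measure if and only if $\Delta_H(d_0^2/2)\le N$ on the open set of smooth points of $d_0^2$. Hence $\MCP(0,N_m)$ holds.

For the lower bound we use \cite[Theorems B and 6.7]{NZ24}, in the form recalled in \cite[Section 2]{Z25}. Given $\xi\in\R^m$ and $A=J_\theta$, let $U_l$ be the space of those $\theta'$ for which $J_{\theta'}$ annihilates $\xi,A\xi,\dots,A^{l-1}\xi$. If $U_l=\{0\}$ for large $l$, then the curvature exponent is at least
\[
m+\sum_{l\ge0}(2l+3)(\dim U_l-\dim U_{l+1}).
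\]
In $\F_m$ every skew-symmetric matrix is some $J_\theta$, so we can choose $A$ with a cyclic vector $\xi$. Then $\dim U_l=\binom{m-l}{2}$ for $l\le m$, and the bound equals $\sum_{j=1}^mj^2\ge m^3/3$.
\end{proof}

\section{Application to Hamilton-Jacobi equations}\label{sec:app}

Let $g:\G\to\R$ be lower semicontinuous, with $g\ge-C(1+d_0)$ for some $C>0$. By \cite{D07}, the Hopf-Lax formula
\[
u(t,p)=\inf_{q\in\G}\Big\{g(q)+\frac{d^2(p,q)}{2t}\Big\}
\]
gives a viscosity solution of $u_t+\frac12|\nabla_Hu|^2=0$ with initial datum $g$. Its h-semiconcavity in space was proved in \cite{DLZ24}. We can now give the optimal constant.

\begin{corollary}
Let $\G$ be a step 2 Carnot group of rank $m$, and let $t>0$. Then $u(t,\cdot)$ is h-semiconcave with constant $m^2/t$, and $\Delta_Hu(t,\cdot)\le N_m/t$ in the viscosity sense. On $\F_m$ the constant $m^2/t$ cannot be lowered, even for bounded data.
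\end{corollary}

\begin{proof}
The function $u(t,\cdot)$ is a finite infimum of left translates of $d_0^2/(2t)$ plus constants, so the first claim follows from Theorem \ref{main}. The infimum is attained. A function touching $u(t,\cdot)$ from below at $p$ therefore touches one of these translates from below at $p$, and Theorem \ref{lap} gives the second claim.

For optimality, take $g(0)=0$ and $g=1$ elsewhere. Then $u(t,\cdot)=d_0^2/(2t)$ near $0$. The quotient of the left side of \eqref{maineq} by $|h|^2$ is invariant under dilations, so its supremum $2m^2$ is approached in every neighbourhood of $0$.
\end{proof}

In the same way, the squared CC distance from any nonempty closed subset of $\G$ is h-semiconcave with constant $2m^2$.

\begin{thebibliography}{99}

\bibitem{BR20} Z. Badreddine and L. Rifford, \emph{Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups}, Ann. Inst. Fourier 70 (2020), 2303--2330.

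\bibitem{BD11} M. Bardi and F. Dragoni, \emph{Convexity and semiconvexity along vector fields}, Calc. Var. Partial Differential Equations 42 (2011), 405--427.

\bibitem{BaR18} D. Barilari and L. Rizzi, \emph{Sharp measure contraction property for generalized H-type Carnot groups}, Commun. Contemp. Math. 20 (2018), 1750081.

\bibitem{BLU07} A. Bonfiglioli, E. Lanconelli and F. Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

\bibitem{BoR25} S. Borza and L. Rizzi, \emph{Failure of the measure contraction property via quotients in higher-step sub-Riemannian structures}, arXiv:2505.09681.

\bibitem{CR08} P. Cannarsa and L. Rifford, \emph{Semiconcavity results for optimal control problems admitting no singular minimizing controls}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 773--802.

\bibitem{CS04} P. Cannarsa and C. Sinestrari, \emph{Semiconcave functions, Hamilton-Jacobi equations, and optimal control}, Birkh\"auser, 2004.

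\bibitem{DGN03} D. Danielli, N. Garofalo and D.-M. Nhieu, \emph{Notions of convexity in Carnot groups}, Comm. Anal. Geom. 11 (2003), 263--341.

\bibitem{D07} F. Dragoni, \emph{Metric Hopf-Lax formula with semicontinuous data}, Discrete Contin. Dyn. Syst. 17 (2007), 713--729.

\bibitem{DLZ24} F. Dragoni, Q. Liu and Y. Zhang, \emph{Horizontal semiconcavity for the square of Carnot-Carath\'eodory distance on step 2 Carnot groups and applications to Hamilton-Jacobi equations}, arXiv:2402.19164.

\bibitem{E16} T. Erd\'elyi, \emph{Inequalities for exponential sums}, arXiv:1602.02315.

\bibitem{JMMS80} M. Jimbo, T. Miwa, Y. M\^ori and M. Sato, \emph{Density matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent}, Physica D 1 (1980), 80--158.

\bibitem{J09} N. Juillet, \emph{Geometric inequalities and generalized Ricci bounds in the Heisenberg group}, Int. Math. Res. Not. (2009), 2347--2373.

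\bibitem{K08} G. K\'os, \emph{Two Tur\'an type inequalities}, Acta Math. Hungar. 119 (2008), 219--226.

\bibitem{LMS03} G. Lu, J. J. Manfredi and B. Stroffolini, \emph{Convex functions on the Heisenberg group}, Calc. Var. Partial Differential Equations 19 (2004), 1--22.

\bibitem{MM16} A. Montanari and D. Morbidelli, \emph{On the lack of semiconcavity of the subRiemannian distance in a class of Carnot groups}, J. Math. Anal. Appl. 444 (2016), 1652--1674.

\bibitem{NZ24} S. Nicolussi Golo and Y. Zhang, \emph{Curvature exponent and geodesic dimension on Sard-regular Carnot groups}, Anal. Geom. Metr. Spaces 12 (2024), 20240004.

\bibitem{R13} L. Rifford, \emph{Ricci curvatures in Carnot groups}, Math. Control Relat. Fields 3 (2013), 467--487.

\bibitem{R16} L. Rizzi, \emph{Measure contraction properties of Carnot groups}, Calc. Var. Partial Differential Equations 55 (2016), Art. 60.

\bibitem{Z25} Y. Zhang, \emph{On the lower bound of the curvature exponent on step-two Carnot groups}, Proc. Amer. Math. Soc. 153 (2025), 4437--4446.

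\end{thebibliography}

\end{document}
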